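\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{Short proofs for tight irreducible affine vector space partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bamberg, Filmus, Ihringer, and Kurz showed that for even $q$ the space $\AG(6,q)$ has a tight irreducible partition into $q^3$ affine $3$-spaces, whose planes at infinity lie on the Klein quadric. We give a short proof from first principles, based on the fact that $z\mapsto z^{q+1}$ permutes $\F_{q^3}$. We also obtain partitions of the same type for odd $q$, without the quadric, and simplify the proof of their recursive construction over $\F_2$.
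\end{abstract}

\section{Introduction}
\label{sec_introduction}

An \emph{affine vector space partition}, or \emph{avsp}, divides the points of a finite affine space into proper affine subspaces. It is \emph{tight} if no nonzero translation fixes all of its elements, and \emph{irreducible} if no proper affine subspace is a union of two or more of them. Partitions with both properties were studied by Bamberg, Filmus, Ihringer, and Kurz \cite{BFIK}. Besides classifications for small parameters, which we do not revisit, their paper contains two general existence theorems. The first provides a tight irreducible avsp of $\PG(6,q)$ consisting of $q^3$ solids for every even $q$ \cite[Subsection~5.2]{BFIK}. The second is a recursion over $\F_2$ that adds two dimensions at the cost of three elements \cite[Section~6]{BFIK}. The first theorem is our main subject, but we prove both in full.

We know of two earlier proofs of the first theorem, and each imports the partition property from another result. In \cite{BFIK} the avsp consists of one solid and the orbit of another under a cyclic group of order $q^3-1$. It is a partition because $y^{q^2+1}+y^{q+1}+y$ permutes $\F_{q^3}$, a theorem of Tu, Zeng, and Hu \cite[Theorem~4]{TZH}. Tightness and irreducibility are then derived from the geometry of the Klein quadric. Gupta and Pavese \cite{GP} project a spread of the hyperbolic quadric $Q^+(7,q)$ from a point. This presupposes such a spread, which is known to exist if $q$ is even, $q$ is prime, or $q\not\equiv 1\pmod 3$. Akman and Sissokho \cite{AS} construct tight irreducible partitions of $\AG(m,q)$ into affine $d$-spaces for all $m>2d\ge 2$, which leaves out the present case $(m,d)=(6,3)$.

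Our proof rests on one observation. If $f$ is any permutation of a vector space, then the graphs of its derivatives $x\mapsto f(x+a)-f(x)$ cover every pair $(x,y)$ exactly once. If $f$ is quadratic, these graphs are affine subspaces. We take $f(z)=z^{q+1}$, whose bijectivity is checked in one line, and a single linear equation then gives both tightness and irreducibility. No permutation trinomial, group orbit, spread, or property of quadrics is needed.

The monomial itself is classical. It goes back to Gold \cite{Gold}, and its affine derivatives underlie the standard examples of crooked functions \cite{BF}. For $q=2$ our planes at infinity form the dual hyperoval that Yoshiara \cite{Yoshiara} attaches to this function. We were led to it by Kantor's Desarguesian ovoid of $Q^+(7,q)$ \cite{Kantor}, whose coordinates involve its conjugate $z^{q^2+q}$. So for even $q$ our contribution is the proof, and we do not claim a new geometric object.

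Section~\ref{sec_preliminaries} fixes the notation. In Section~\ref{sec_constructions} we prove the first theorem, locate the planes at infinity on the Klein quadric, and add an independent construction of the same type for all $q\ge 3$. The recursion is treated in Section~\ref{sec_size}, and two questions are posed in Section~\ref{sec_conclusion}. None of our proofs depends on a cited result.

\section{Preliminaries}
\label{sec_preliminaries}

A \emph{flat} of $\AG(m,q)=\F_q^m$ is a coset $a+D$ of a linear subspace $D$. We call $D$ its \emph{direction}, and speak of a \emph{$d$-flat} if $\dim(D)=d$. The \emph{span} of two flats is the smallest flat containing both.

\begin{definition}
  An \emph{avsp} of $\AG(m,q)$ is a set $\cA$ of proper flats such that each point lies in exactly one of them. It is \emph{tight} if the directions of its elements have only the zero vector in common. It is \emph{irreducible} if $\AG(m,q)$ is the only flat that is a union of two or more elements of $\cA$.
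\end{definition}

As in \cite{BFIK}, we also regard an avsp of $\AG(n-1,q)$ as an avsp of $\PG(n-1,q)$ by passing to projective closures. A $d$-flat becomes a subspace of algebraic dimension $d+1$, and its direction becomes its part at infinity. The \emph{type} lists these algebraic dimensions with their multiplicities. Thus an avsp of $\PG(6,q)$ of type $4^{q^3}$ is a partition of $\F_q^6$ into $3$-flats.

\begin{lemma}
  \label{lemma_span}
  Two disjoint $d$-flats whose directions meet in dimension $e$ span a $(2d-e+1)$-flat.
\end{lemma}
\begin{proof}
  The span of $a+D$ and $b+E$ has direction $D+E+\langle a-b\rangle$, and disjointness says that $a-b\notin D+E$.
\end{proof}

\section{Constructions of tight irreducible avsps}
\label{sec_constructions}

\subsection{A construction from a quadratic permutation}
\label{subsec_even}

\begin{theorem}[{\cite[Subsection~5.2]{BFIK}}]
  \label{thm_main}
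  If $q$ is even, then $\PG(6,q)$ has a tight irreducible avsp of type $4^{q^3}$.
\end{theorem}
\begin{proof}
  Let $F=\F_{q^3}$ and $f(z)=z^{q+1}$. If $f(z)=1$, then $z^q=z^{-1}$, hence $z=z^{q^3}=z^{-1}$, and $z=1$ since $q$ is even. So the multiplicative map $f$ permutes $F$.

  Identify $\AG(6,q)$ with $F\times F$ and put, for $a\in F$,
  \[
    S_a:=\bigl\{(x,\,f(x+a)-f(x)) : x\in F\bigr\}
        =\bigl\{(x,\,ax^q+a^qx+a^{q+1}) : x\in F\bigr\}.
  \]
  By the first expression, a point $(x,y)$ lies in $S_a$ for exactly one $a$, namely $a=f^{-1}(y+f(x))-x$. By the second, $S_a$ is a $3$-flat with direction
  \[
    \pi_a:=\bigl\{(x,\,ax^q+a^qx) : x\in F\bigr\}.
  \]
  So the $S_a$ form an avsp of type $4^{q^3}$.

  For $c\neq 0$, the vector of $\pi_a$ with first coordinate $x$ lies in $\pi_{a+c}$ iff $cx^q+c^qx=0$. This means $(x/c)^q=x/c$, i.e., $x\in c\,\F_q$. Hence any two directions meet in dimension $1$. By Lemma~\ref{lemma_span} any two elements span $\AG(6,q)$, so the avsp is irreducible. A vector lying in all directions has $x\in c\,\F_q$ for every $c\neq 0$. Then $x=0$ and the vector is zero, so the avsp is tight.
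\end{proof}

The example of \cite{BFIK} has a further property that is not part of the statement of their theorem: its part at infinity is a prescribed set of planes of the Klein quadric. Our example has this property too, so it also solves their extension problem for even $q$.

\begin{proposition}
  \label{prop_klein}
  The planes $\pi_a$ are exactly the planes of a Klein quadric $Q^+(5,q)$ that are disjoint from one fixed plane of that quadric.
\end{proposition}
\begin{proof}
  Let $Q(x,y):=\Tr(x^{q^2}y)$, where $\Tr\colon F\to\F_q$ is the trace. This is a nondegenerate bilinear pairing of $x$ and $y$, so in dual bases $Q=x_1y_1+x_2y_2+x_3y_3$. Thus $Q=0$ is a Klein quadric containing the plane $\pi:=\{0\}\times F$. A plane disjoint from $\pi$ is the graph of a $3\times 3$ matrix, and it lies on the quadric iff the matrix is alternating. So the quadric has $q^3$ planes disjoint from $\pi$. The $q^3$ distinct graphs $\pi_a$ are among them, since with $u=ax^{q^2+q}$ we have
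  \[
    Q(x,\,ax^q+a^qx)=\Tr(u+u^q)=2\Tr(u)=0.\qedhere
  \]
\end{proof}

We remark that the proof of Theorem~\ref{thm_main} works unchanged for $F=\F_{q^d}$ with any odd $d\ge 3$. It gives a tight irreducible avsp of $\PG(2d,q)$ of type $(d+1)^{q^d}$ for even $q$. In \cite{GP} this type is obtained from spreads of $Q^+(2d+1,q)$.

\subsection{A construction from hyperbolic paraboloids}
\label{subsec_odd}

This subsection is a supplement and is not used elsewhere. Together with Theorem~\ref{thm_main} it shows that the type $4^{q^3}$ occurs over every finite field.

\begin{proposition}
  \label{prop_all_q}
  If $q\ge 3$, then $\PG(6,q)$ has a tight irreducible avsp of type $4^{q^3}$.
\end{proposition}
\begin{proof}
  The paraboloids $P_c:=\{(x,y,z): z=xy+c\}$, $c\in\F_q$, partition $\F_q^3$. Each is partitioned into $q$ lines by fixing $x$ (the first ruling), and also by fixing $y$ (the second ruling). As $P_c$ has $q^2$ points and is not a plane, it neither contains a plane nor lies in one. For $w\in\F_q^3$ let $\ell_c(w):=w_0+cw_1+c^2w_2$. In $\F_q^3\times\F_q^3$ take the $3$-flats
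  \[
    L\times\{w:\ell_c(w)=t\},\qquad c,t\in\F_q,
  \]
  where $L$ runs through the first ruling of $P_c$ if $t=0$, and through the second if $t\ne 0$. A point $(u,w)$ determines $c$, then $t$, then $L$, so these flats form an avsp.

  Let $(u,w)$ lie in all directions. Then $u=0$, because lines of different rulings are not parallel. Also $w=0$, because the polynomial $w_0+w_1T+w_2T^2$ has $q\ge 3$ roots. So the avsp is tight.

  Let a flat $X$ be a union of two or more elements, and let the flat $Y$ be its projection to the first factor. We claim that $X=Y\times\F_q^3$. If two values $c\neq c'$ occur among these elements, then the direction of $X$ contains $\{0\}\times(\ker\ell_c+\ker\ell_{c'})=\{0\}\times\F_q^3$, as required. Otherwise $Y$ lies in one $P_c$, so $Y$ is a line, and the claim follows from $\dim(X)\ge 4$.

  For any $u\in Y\cap P_c$, the flat $X$ therefore contains points $(u,w)$ with $\ell_c(w)=0$ and with $\ell_c(w)=1$. So $Y$ contains both ruling lines of $P_c$ through $u$. Moving along one ruling and then along the other gives $P_c\subseteq Y$. Hence $Y=\F_q^3$ and $X$ is the whole space.
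\end{proof}

\section{Tight irreducible avsps of small size}
\label{sec_size}

We turn to the recursion of \cite[Section~6]{BFIK}. The partition below is the one used there, written in coordinates. It glues two partitions along a common element, as in the merging operation for subcube partitions of Filmus et al.\ \cite{FHK}, who also reach size about $\tfrac{3n}{2}$ by compressing subcube partitions. What we change is the proof of irreducibility, which now only asks whether the glued element is involved.

This argument needs less than irreducibility of the given avsp. Every irreducible avsp satisfies condition $(*)$ below, since a union of elements that omits $A_1$ is not the whole space. So the theorem of \cite{BFIK} is a special case, with $m=n-1$.

\begin{theorem}
  \label{thm_recursion}
  Let $m\ge 2$ and let $\{A_1,\dots,A_r\}$ be a tight avsp of $\AG(m,2)$ in which $A_1$ has codimension $2$. Assume that
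  \begin{itemize}
    \item[$(*)$] no flat is a union of two or more of $A_2,\dots,A_r$.
  \end{itemize}
  Then $\AG(m+2,2)$ has a tight irreducible avsp of size $r+3$ with an element of codimension $2$.
\end{theorem}
\begin{proof}
  Let $V=\F_2^m$. After a translation, $A_1$ is the kernel of an $\F_2$-linear surjection $\varphi\colon V\to\F_4$. Fix $\omega\in\F_4\setminus\F_2$. In $V\times\F_2\times\F_2$ consider the hyperplanes $H_s:=V\times\{s\}\times\F_2$ and the flats
  \[
    A_i':=A_i\times\{0\}\times\F_2\quad(1\le i\le r),\qquad
    C_p:=\{(x,1,t):\varphi(x)=p(1+t\omega)\}\quad(p\in\F_4).
  \]
  The $A_i'$ partition $H_0$, and the $C_p$ partition $H_1$ because $1+t\omega\neq 0$. Replace $A_1'$ and $C_0$ by their union $B:=A_1\times\F_2\times\F_2$, a flat of codimension $2$. The result is an avsp of size $r+3$.

  The $(m-1)$-flat $C_p$ has direction $\{(x,0,t):\varphi(x)=tp\omega\}$, and any two of these four directions meet in $A_1\times\{0\}\times\{0\}$. So a vector in all directions of the new avsp has the form $(x,0,0)$. Here $x$ lies in the direction of every $A_i$, whence $x=0$. This proves tightness. Moreover, any two of the $C_p$ span $H_1$ by Lemma~\ref{lemma_span}.

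  Now let a flat $X$ be a union of two or more elements.
  \begin{itemize}
    \item[(i)] Suppose $B\subseteq X$. Then $X$ meets both $H_0$ and $H_1$, so $\#(X\cap H_1)=\tfrac12\#X>\tfrac12\#B=\#C_0$. Thus $X$ contains $C_0$ and a second $C_p$, hence $H_1$. So $X$ is the whole space.
    \item[(ii)] Suppose $X\cap B=\emptyset$. Then $X$ contains at most one $A_i'$, by $(*)$ applied to the projection of $X\cap H_0$ to $V$. It contains at most one $C_p$, since $H_1$ meets $B$. So $X=A_i'\cup C_p$ with $p\neq 0$. As sections of $X$ by parallel hyperplanes, $A_i'$ and $C_p$ have the same direction. But $(0,0,1)$ lies in the direction of $A_i'$ and not in that of $C_p$, a contradiction.
  \end{itemize}
  Hence the new avsp is irreducible.
\end{proof}

In \cite{BFIK} the recursion for odd $n$ starts from an example supplied by the classification in $\PG(4,2)$. Condition $(*)$ makes that example unnecessary.

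\begin{corollary}[{\cite[Section~6]{BFIK}}]
  If $n\ge 4$, then $\PG(n-1,2)$ has a tight irreducible avsp with $\left\lfloor\tfrac{3n-3}{2}\right\rfloor$ elements.
\end{corollary}
\begin{proof}
  We apply Theorem~\ref{thm_recursion} repeatedly. For odd $n$, start with the partition of $\AG(2,2)$ into two points $A_1,A_2$ and a line $A_3$. It is tight, and it satisfies $(*)$ because $A_2\cup A_3$ has three points. For even $n$, start with the four lines $\{(p(1+t\omega),t):t\in\F_2\}$, $p\in\F_4$, which partition $\F_4\times\F_2=\AG(3,2)$. Their directions $\langle(p\omega,1)\rangle$ are distinct, so this avsp is tight, and it is irreducible by Lemma~\ref{lemma_span}.
\end{proof}

\section{Conclusion}
\label{sec_conclusion}

Both existence theorems of \cite{BFIK} follow from explicit formulas and elementary linear algebra. Two related questions remain.
\begin{enumerate}
  \item Can the planes at infinity be chosen as in Proposition~\ref{prop_klein} for every odd $q$? This is conjectured in \cite{BFIK}, and by \cite{GP} it is equivalent to the existence of a spread of $Q^+(7,q)$. Proposition~\ref{prop_all_q} does not answer it, since elements with the same $c$ share a line at infinity.
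  \item For which $q$ and $d\ge 4$ does $\AG(2d,q)$ have a tight irreducible partition into $d$-flats? The construction of Subsection~\ref{subsec_even} covers even $q$ with odd $d$.
\end{enumerate}

\begin{thebibliography}{BFIK25}

\bibitem[AS26]{AS}
F.~Akman and P.~Sissokho.
\newblock A note on tight irreducible affine spreads.
\newblock arXiv:2607.23411, 2026.

\bibitem[BFIK25]{BFIK}
J.~Bamberg, Y.~Filmus, F.~Ihringer, and S.~Kurz.
\newblock Affine vector space partitions.
\newblock {\em Designs, Codes and Cryptography}, 93:331--357, 2025. arXiv:2211.16561.

\bibitem[BF98]{BF}
T.~D. Bending and D.~Fon-Der-Flaass.
\newblock Crooked functions, bent functions, and distance regular graphs.
\newblock {\em Electronic Journal of Combinatorics}, 5:R34, 1998.

\bibitem[FHK$^+$23]{FHK}
Y.~Filmus, E.~A. Hirsch, S.~Kurz, F.~Ihringer, A.~Riazanov, A.~Smal, and M.~Vinyals.
\newblock Irreducible subcube partitions.
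\newblock {\em Electronic Journal of Combinatorics}, 30(3):P3.29, 2023.

\bibitem[Gol68]{Gold}
R.~Gold.
\newblock Maximal recursive sequences with 3-valued recursive cross-correlation functions.
\newblock {\em IEEE Transactions on Information Theory}, 14:154--156, 1968.

\bibitem[GP24]{GP}
S.~Gupta and F.~Pavese.
\newblock Affine vector space partitions and spreads of quadrics.
\newblock arXiv:2402.07882, 2024.

\bibitem[Kan82]{Kantor}
W.~M. Kantor.
\newblock Ovoids and translation planes.
\newblock {\em Canadian Journal of Mathematics}, 34:1195--1207, 1982.

\bibitem[TZH14]{TZH}
Z.~Tu, X.~Zeng, and L.~Hu.
\newblock Several classes of complete permutation polynomials.
\newblock {\em Finite Fields and Their Applications}, 25:182--193, 2014.

\bibitem[Yos08]{Yoshiara}
S.~Yoshiara.
\newblock Dimensional dual hyperovals associated with quadratic APN functions.
\newblock {\em Innovations in Incidence Geometry}, 8:147--169, 2008.

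\end{thebibliography}

\end{document}
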